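\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PC}{\mathbf{P}_{\C}}
\newcommand{\PHc}{\mathbf{PH}^{c}_{\C}}
\newcommand{\SP}{\#\mathbf{P}^{\dagger}_{\C}}

\begin{document}

\title{A short proof of the complex analogue of Toda's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu proved an analogue of Toda's theorem for Blum--Shub--Smale machines over
the complex numbers: an oracle for Poincar\'e polynomials suffices to decide
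every language of the compact polynomial hierarchy in polynomial time. His
proof, like the later one of Basu and Patel, removes the quantifiers one at a
time by means of iterated fibered joins. We give a short proof in which
topology is used only once and joins do not appear. A dimension count shows
that, in front of a Zariski closed condition, any fixed number of projective
quantifiers can be rearranged as $\forall\exists$ at polynomial cost. The
resulting sentence is true exactly when one Betti number of an explicit open
subset of affine space vanishes.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{History and Background}
Toda's theorem \cite{Toda}, the inclusion
$\mathbf{PH}\subset\mathbf{P}^{\#\mathbf{P}}$, says that counting can simulate
any bounded number of quantifier alternations. In the model of Blum, Shub and
Smale \cite{BSS} the sets to be counted are usually infinite, and one
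substitute for their cardinality is the Poincar\'e polynomial. With this
notion of counting, and under a compactness hypothesis, Toda's inclusion was
established over the reals by Basu and Zell \cite{BZ}, and over algebraically
closed fields of characteristic zero by Basu \cite{Basu}. The purpose of this
paper is to give a simpler proof of Basu's theorem.

\subsection{Recent Work}
The closest later work is that of Basu and Patel \cite{BP}. They prove a
connectivity theorem for iterated joins in \'etale cohomology, and deduce a
non-uniform version of the theorem in every characteristic. Their treatment
of quantifiers follows the plan of \cite{Basu}, and these two are the only
earlier proofs known to us. Isik \cite{Isik} constructed a complete problem
for a non-uniform projective version of $\mathbf{NP}$. For the discrete notion
of counting, Andrews, Garg and Schost \cite{AGS} have placed Hilbert's
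Nullstellensatz in the counting hierarchy, and B\"urgisser
\cite[\S6]{Burgisser} has suggested a Toda-type relation between the complex
hierarchy and the permanent. We use no result from any of the papers
mentioned so far.

\subsection{Definitions of complexity classes}
We recall the classes introduced in \cite{Basu}. Let $\C$ be an algebraically
closed field of characteristic zero, and write $\PP^k=\PP^k_\C$. Machines are
Blum--Shub--Smale machines over $\C$.

A point of a product of projective spaces is presented by one non-zero
coordinate vector, or \emph{block}, for each factor. Constructible subsets of
such a product are described by \emph{multi-homogeneous formulas}, that is,
Boolean combinations of polynomial equations homogeneous in each block. A
sequence $(S_n)_{n>0}$ of such sets, with the number and the dimensions of the
factors polynomially bounded, is in $\PC$ if some machine decides membership
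in $S_n$ in time polynomial in $n$.

\begin{definition}[The compact hierarchy]
\label{def:PH}
A sequence $(S_n\subset(\PP^n)^n)_{n>0}$ is in $\PHc$ if there are a fixed
string of quantifiers
$\mathrm{Q}_1,\ldots,\mathrm{Q}_\omega\in\{\exists,\forall\}$ and
multi-homogeneous formulas $\phi_n$ such that
\[
x\in S_n\iff
(\mathrm{Q}_1u_1\in\PP^n)\cdots(\mathrm{Q}_\omega u_\omega\in\PP^n)\;
\phi_n(x;u_1;\ldots;u_\omega),
\]
where the sets defined by the $\phi_n$ are Zariski closed and form a sequence
in $\PC$.
\end{definition}

Other polynomially bounded block sizes may be allowed, with no change in what
follows.

\begin{notation}[Poincar\'e polynomial]
We write $b_i(S)=\dim\HH_i(S,\Q)$ and $P_S(T)=\sum_i b_i(S)T^i$. For
$\C=\mathbb{C}$ this refers to singular homology in the Euclidean topology.
In general $\C=\R[\sqrt{-1}]$ with $\R$ real closed, and it refers to
semi-algebraic homology over $\R$ \cite[Chapter 6]{BPR}.
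\end{notation}

\begin{definition}[The counting class]
\label{def:sharp}
A sequence of functions $(f_\ell:\PP^\ell\to\mathbb{Z}[T])_{\ell>0}$ is in
$\SP$ if there is a sequence of constructible sets
$(E_\ell\subset\PP^\ell\times(\PP^\ell)^\ell)_{\ell>0}$ in $\PC$ such that
$f_\ell(x)$ is the Poincar\'e polynomial of the fiber of $E_\ell$ over $x$.
\end{definition}

\section{Statements of the main theorems}

We prove both main theorems of \cite{Basu}.

\begin{theorem}[Basu]
\label{the:main}
\[
\PHc\subset\PC^{\SP}.
\]
Moreover, one call to the oracle suffices.
\end{theorem}

\begin{theorem}[Basu]
\label{the:main2}
Fix $\omega>0$, and consider the problem of deciding a given sentence
\[
(\mathrm{Q}_1u_1\in\PP^{k_1})\cdots
(\mathrm{Q}_\omega u_\omega\in\PP^{k_\omega})\;\phi(u_1;\ldots;u_\omega),
\]
where $\phi$ is a multi-homogeneous formula defining a Zariski closed set.
This problem reduces in deterministic polynomial time to computing $P_S$ for a
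set $S\subset\PP^N$ given by a quantifier-free homogeneous formula.
\end{theorem}

\subsection{Outline of the main ideas and contributions}
The proof rests on two lemmas. The first replaces $\exists u\,\forall y$ by
$\forall y_0\cdots\forall y_n\,\exists u$ when $u$ ranges over $\PP^n$ and the
condition is closed. Applied a bounded number of times, it brings any formula
of the compact hierarchy to the form $\forall y\,\exists z\;\psi(y;z)$. The
second says that such a sentence is true if and only if a specified Betti
number of
\[
\{(y,z_0,\ldots,z_m)\mid
\neg\psi(y;z_0)\wedge\cdots\wedge\neg\psi(y;z_m)\}
\]
is zero, where $m$ is the real dimension of the range of $y$.

The gain comes from disposing of the alternations before any topology is
used. In \cite{Basu,BP} a polynomial built from the Betti numbers, the
pseudo-Poincar\'e polynomial, is carried through every quantifier. In
\cite{Basu} this calls for the connectivity of iterated joins, its extension
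to nested unions and intersections, a fibered version for both open and closed
sets, and a duality formula at each universal quantifier. All of this is
replaced here by Lemmas \ref{lem:exchange} and \ref{lem:betti}. The join
method does give further information, namely the pseudo-Poincar\'e polynomial
of a set defined with quantifiers. The two theorems do not require it, and we
do not recover it.

Both lemmas use known ideas. The first is proved by the classical argument
that $n+1$ general conditions exhaust $n$ dimensions. In complexity theory
such dimension counts underlie the test sequences of Heintz and Schnorr
\cite{HS} and Koiran's witness sequences for generic quantifiers \cite{Koiran}
(see also \cite[\S4.2]{BC}). Those constructions need quantitative bounds from
elimination theory. We need none, because our points stay universally
quantified and are never computed. The repeated exchange of quantifiers has
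the same pattern as the collapse of the Arthur--Merlin hierarchy \cite{BM}.
The second lemma borrows from \cite{BZ,Basu} the device of repeating a
quantified variable to push the cohomology of the fibers into high degrees;
fibered powers were used earlier to study projections in \cite{GVZ}. Our
contribution is the observation that the compact hierarchy reduces to
$\forall\exists$ sentences, together with the direct test for these.

Section \ref{sec:ingredients} contains the two lemmas, Section \ref{sec:proof}
deduces the theorems, and Section \ref{sec:future} discusses the limits of the
method. We take $\C=\mathbb{C}$ until Remark \ref{rem:transfer}, which treats
the other fields.

\section{Geometric and Topological Ingredients}
\label{sec:ingredients}

\subsection{Exchanging two quantifiers}

\begin{lemma}
\label{lem:exchange}
Let $k\le n$, let $Y$ be an irreducible variety, and let
$A\subset\PP^k\times Y$ be Zariski closed. Then
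\[
(\exists u\in\PP^k)(\forall y\in Y)\;(u,y)\in A
\iff
(\forall y_0,\ldots,y_n\in Y)(\exists u\in\PP^k)\;
\bigwedge_{i=0}^n(u,y_i)\in A.
\]
\end{lemma}

\begin{proof}
The forward implication is clear. Suppose that the left side is false, so that
$A_u=\{y\mid(u,y)\in A\}$ is a proper closed subset of $Y$ for every $u$. Put
$A^y=\{u\mid(u,y)\in A\}$.

Given a non-empty closed set $F\subset\PP^k$, choose points $u_1,\ldots,u_r$,
one on each irreducible component of $F$. As $Y$ is irreducible, some $y\in Y$
lies outside $A_{u_1}\cup\cdots\cup A_{u_r}$. The closed set $A^y$ then
contains no component of $F$, so $\dim(F\cap A^y)<\dim F$, where
$\dim\emptyset=-1$. Starting from $F=\PP^k$, we reach the empty set in at most
$n+1$ such steps. Hence $A^{y_0}\cap\cdots\cap A^{y_n}=\emptyset$ for some
$y_0,\ldots,y_n$, and the right side is false.
\end{proof}

\subsection{A Betti number that decides a $\forall\exists$ sentence}
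We use rational coefficients, and three textbook facts about the compactly
supported cohomology $\HH^*_c$ of manifolds without boundary; see
\cite[Theorem 3.35]{Hatcher} for (a) and \cite[\S2.3]{Dimca} for (b) and (c).
\begin{enumerate}
\item[(a)] (Poincar\'e duality.) If $M$ is oriented and of dimension $D$, then
$\HH_i(M)\cong\HH_c^{D-i}(M)$.
\item[(b)] (K\"unneth formula.)
$\HH_c^*(M\times M')\cong\HH_c^*(M)\otimes\HH_c^*(M')$.
\item[(c)] (Leray spectral sequence.) For a continuous map $f:M\to Y$ there is
a spectral sequence $\HH_c^p(Y,R^qf_!\Q)\Rightarrow\HH_c^{p+q}(M)$, and the
stalk of $R^qf_!\Q$ at $y$ is $\HH_c^q(f^{-1}(y))$. In particular, if
$\HH_c^q(f^{-1}(y))=0$ for all $y$ and all $q\le m$, then $\HH_c^m(M)=0$.
\end{enumerate}

\begin{lemma}
\label{lem:betti}
Let $Y$ and $Z$ be compact connected oriented manifolds of real dimensions $m$
and $d$. Let $A\subset Y\times Z$ be closed, and put
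\[
U=\{(y,z_0,\ldots,z_m)\in Y\times Z^{m+1}\mid
(y,z_i)\notin A\text{ for }0\le i\le m\}.
\]
Then
\[
(\forall y\in Y)(\exists z\in Z)\;(y,z)\in A
\iff b_{(m+1)d}(U)=0.
\]
\end{lemma}

\begin{proof}
Put $A_y=\{z\mid(y,z)\in A\}$. The fiber of the projection $U\to Y$ over $y$
is $(Z\setminus A_y)^{m+1}$.

Suppose that some $A_y$ is empty. Then $U$ contains $\{y\}\times Z^{m+1}$ and
retracts onto it by projection. Therefore
$b_{(m+1)d}(U)\ge b_{(m+1)d}(Z^{m+1})=1$.

Suppose that no $A_y$ is empty. Each $Z\setminus A_y$ is then a proper open
subset of the connected manifold $Z$, so it has no compact component; that is,
$\HH^0_c(Z\setminus A_y)=0$. By (b), $\HH_c^q((Z\setminus A_y)^{m+1})=0$ for
$q\le m$. By (c), $\HH_c^m(U)=0$. Finally, $U$ is open in $Y\times Z^{m+1}$,
so it is an oriented manifold of dimension $m+(m+1)d$, and (a) gives
$\HH_{(m+1)d}(U)=0$.
\end{proof}

\section{Proof of the main theorem}
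\label{sec:proof}

We first iterate Lemma \ref{lem:exchange}. An empty product of spaces is
understood to be a point.

\begin{proposition}
\label{prop:normal}
Let $X$ be a product of projective spaces, let $k_1,\ldots,k_\omega\le n$, and
let $\phi$ define a Zariski closed subset of
$X\times\PP^{k_1}\times\cdots\times\PP^{k_\omega}$. Then the formula
\[
\Phi(x)=(\mathrm{Q}_1u_1\in\PP^{k_1})\cdots
(\mathrm{Q}_\omega u_\omega\in\PP^{k_\omega})\;\phi(x;u_1;\ldots;u_\omega)
\]
is equivalent to a formula $(\forall y\in Y)(\exists z\in Z)\;\psi(x;y;z)$ in
which
\begin{enumerate}
\item $Y$ and $Z$ are products of copies of the $\PP^{k_j}$, with at most
$\omega(n+1)^\omega$ factors in all;
\item $\psi$ is a conjunction of at most $(n+1)^\omega$ formulas
$\phi(x;v_1;\ldots;v_\omega)$, each $v_j$ being one of the blocks of $(y,z)$.
\end{enumerate}
The list of blocks and the tuples $(v_1,\ldots,v_\omega)$ do not depend on
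$\phi$, and for fixed $\omega$ they are computable in time polynomial in $n$.
\end{proposition}

\begin{proof}
We use induction on $\omega$, taking $\psi=\phi$ if $\omega=0$. For
$\omega>0$, apply the induction hypothesis with $X\times\PP^{k_1}$ in place of
$X$. This makes $\Phi(x)$ equivalent to
\[
(\mathrm{Q}_1u_1\in\PP^{k_1})(\forall y\in Y')(\exists z\in Z')\;
\psi'(x;u_1;y;z).
\]
If $\mathrm{Q}_1=\forall$, this has the required form. If
$\mathrm{Q}_1=\exists$, fix $x$ and consider
\[
A=\{(u_1,y)\in\PP^{k_1}\times Y'\mid(\exists z\in Z')\;\psi'(x;u_1;y;z)\}.
\]
The formula $\psi'$ defines a Zariski closed set by (2), and projection along
the projective variety $Z'$ is a closed map, so $A$ is Zariski closed. Since
$Y'$ is irreducible, Lemma \ref{lem:exchange} shows that $\Phi(x)$ is
equivalent to
\[
(\forall y_0,\ldots,y_n\in Y')(\exists u_1\in\PP^{k_1})
(\exists z_0,\ldots,z_n\in Z')\;\bigwedge_{i=0}^n\psi'(x;u_1;y_i;z_i).
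\]
In either case we make at most $n+1$ renamed copies of the existing blocks and
conjuncts, and add one block. This gives (1), (2) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $(S_n)$ and $(\phi_n)$ be as in Definition \ref{def:PH}. By Proposition
\ref{prop:normal},
\[
x\in S_n\iff(\forall y\in Y)(\exists z\in Z)\;\psi(x;y;z).
\]
The right side keeps its truth value if each factor $\PP^k$ of $Y$ and $Z$ is
replaced by the unit sphere $\mathbf{S}^{2k+1}\subset\C^{k+1}$. Call the
resulting products of spheres $\tilde Y$ and $\tilde Z$, and their real
dimensions $m$ and $d$. Now let the blocks range over coordinate vectors, and
define
\begin{equation}
\label{eq:U}
U_x=\Bigl\{(y,z_0,\ldots,z_m)\in\C^N\Bigm|
\text{every block is non-zero, and }
\bigwedge_{i=0}^m\neg\psi(x;y;z_i)\Bigr\},
\end{equation}
where $N$ is the total number of coordinates. Scaling the blocks to unit
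length is a deformation retraction of $U_x$ onto
$U_x\cap(\tilde Y\times\tilde Z^{m+1})$. Lemma \ref{lem:betti}, applied to the
closed subset of $\tilde Y\times\tilde Z$ defined by $\psi(x;\cdot\,;\cdot)$,
therefore gives
\begin{equation}
\label{eq:test}
x\in S_n\iff b_{(m+1)d}(U_x)=0.
\end{equation}
By Proposition \ref{prop:normal}, the numbers $m$, $d$ and $N$ are
polynomially bounded and computable in polynomial time. Membership in $U_x$ is
decided in polynomial time by running the machine for $\phi_n$ at most
$(m+1)(n+1)^\omega$ times.

It remains to pad this family to the format of Definition \ref{def:sharp}.
Choose a strictly increasing integer polynomial $\ell=\ell(n)$ exceeding both
$N$ and $n(n+1)$. Put $\iota(v)=(1:v:0:\cdots:0)\in\PP^\ell$ and
$e=(0:\cdots:0:1)\in\PP^\ell$, and let
\[
E_\ell=\{(\iota(x),\iota(v),e,\ldots,e)\mid
x\in(\C^{n+1}\setminus\{0\})^n,\ v\in U_x\},
\]
with $E_\ell=\emptyset$ for indices not of the form $\ell(n)$. Then $(E_\ell)$
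is in $\PC$,\footnote{In \cite{Basu} this condition is phrased in terms of
affine cones, which also contain tuples with a zero block. To make such tuples
trivial to decide, adjoin $\PP^\ell\times\{e\}^\ell$ and
$\{e\}\times\PP^\ell\times\{e\}^{\ell-1}$ to $E_\ell$. The fiber over
$\iota(x)$ gains one isolated point, so one subtracts $1$ from the oracle's
answer.}
and the associated sequence $(f_\ell)\in\SP$ satisfies
$f_\ell(\iota(x))=P_{U_x}$. On input $x$, the machine asks the oracle for
$f_\ell(\iota(x))$ and accepts if the coefficient of $T^{(m+1)d}$ is zero. By
\eqref{eq:test} it decides $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main2}]
Apply Proposition \ref{prop:normal} with $X$ a point and $n=\max_jk_j$, and
form the set $U\subset\C^N$ as in \eqref{eq:U}. As before, the sentence is
true if and only if $b_{(m+1)d}(U)=0$. The formula in \eqref{eq:U} can be
written down in polynomial time. Its polynomials are single coordinates or
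renamed copies of those in $\phi$, and so are homogeneous. Adding a new
coordinate $t$ and the condition $t\ne0$ gives a homogeneous formula defining
a copy of $U$ in $\PP^N$.
\end{proof}

\begin{remark}[Other ground fields]
\label{rem:transfer}
The assumption $\C=\mathbb{C}$ was used only to show that the quantified
formula is equivalent to $b_{(m+1)d}(U_x)=0$. This equivalence passes to
$\C=\R[\sqrt{-1}]$ by the usual transfer argument. Write $\phi$ as a finite
system of multi-homogeneous equations, and regard $x$ and the coefficients as
parameters. The sets $U_x$ then form a semi-algebraic family defined over
$\Q$. By Hardt's triviality theorem over the real algebraic numbers, the
parameter space has a finite semi-algebraic partition over whose pieces the
family is trivial. The trivializations and the Betti numbers of the fibers are
preserved under extension to any real closed field. Hence each side of the
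equivalence is expressed by one first-order formula valid for all real closed
fields, and the Tarski--Seidenberg principle carries the equivalence from
$\mathbb{R}$ to $\R$. These facts can be found in
\cite[Chapters 2, 6 and 9]{BPR}.
\end{remark}

\section{Future Directions}
\label{sec:future}

We indicate where the method stops with respect to two questions raised in
\cite{Basu}.

\begin{enumerate}
\item Removing the compactness hypothesis would need a substitute for Lemma
\ref{lem:exchange}. That lemma fails for the open set
$\{(u,y)\in\PP^1\times\PP^1\mid u\ne y\}$, however many points $y_i$ are used.
\item Our reduction asks only whether a single Betti number vanishes. It does
not show that an oracle for the Euler--Poincar\'e characteristic would
suffice, since Lemma \ref{lem:betti} gives no control over the lower Betti
numbers of $U$.
\end{enumerate}

\end{document}
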